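\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}

\begin{document}

\title{Smooth flows whose periods are logarithms of primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

Let $\varphi$ be the flow of a vector field $X$ on a manifold $M$.
If $\gamma$ is a closed orbit of least period $\ell(\gamma)>0$, its
{\em norm} is
$$N(\gamma)=e^{\ell(\gamma)}.$$
The Ruelle zeta function $\prod_\gamma(1-N(\gamma)^{-s})^{-1}$ is the Riemann
zeta function exactly when the norms are the prime numbers, each taken once.
Berry \cite{Be} and Berry--Keating \cite{BK} conjectured that the Riemann zeros
arise by quantizing a chaotic Hamiltonian system with these norms, the
{\em Riemann dynamics}.

We show that no smooth chaotic flow has these norms. Here chaotic means having
a transverse homoclinic orbit or, in dimension three, having positive entropy.
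For Hamiltonian systems with two degrees of freedom and the conjectured
actions, no assumption of chaos is needed. We also estimate how many
derivatives the obstruction requires.

\begin{theorem}\label{main}
Let $\varphi$ be a $C^\infty$ flow on a manifold $M$, and assume that
$N(\gamma)$ is prime for all but finitely many closed orbits $\gamma$.
\begin{enumerate}
\item No hyperbolic closed orbit of $\varphi$ has a transverse homoclinic
orbit.
\item If $M$ is a closed 3-manifold and $X$ has no zeros, then $\varphi$ has
zero topological entropy.
\item If, in addition to the hypotheses of (2), there is a smooth 1-form
$\alpha$ with $\iota_Xd\alpha=0$ and $\int_\gamma\alpha=\ell(\gamma)$ for all
closed orbits, then the number of distinct norms below $x$ is $O(x^\epsilon)$
for every $\epsilon>0$.
\end{enumerate}
\end{theorem}

In (1) the manifold may have any dimension and need not be compact. An Axiom A
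flow with infinitely many closed orbits has a transverse homoclinic orbit, so
$\zeta(s)$ is not the Ruelle zeta function of any $C^\infty$ Axiom A flow.

In the Riemann dynamics the orbit labelled by $p$ has period $\log p$ and, at
energy $E$, action $E\log p$. Thus (3) applies to any compact regular energy
level $E\neq0$ of a system with two degrees of freedom, with $\alpha$ the
Liouville form divided by $E$, and shows that almost all primes are missing.
It applies equally to Reeb flows on closed 3-manifolds, such as the geodesic
flows of closed Riemannian and Finsler surfaces. The theorem does not address
the adelic and foliated phase spaces of Connes \cite{Co} and Deninger
\cite{De}, nor flows of dimension greater than three without transverse
homoclinic orbits.

The usual objections to the Riemann dynamics concern the signs and amplitudes
in the trace formula (see \cite{BK}, \cite{Co} and the survey \cite{Si}).
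Parts (1) and (2) use only the periods, and we know of no earlier obstruction
of this kind. The prime orbit theorem of Parry and Pollicott \cite{PP} gives
none, since for a weak mixing hyperbolic flow of entropy one it agrees with
the prime number theorem. The closest earlier argument is that of Ji and Xie
\cite{JX}. They combined integrality with the asymptotics of periodic orbits
near a homoclinic orbit to classify rational maps with integer multipliers
(see also Cantat--Dujardin \cite{CD}). We use the same family of orbits,
together with Shilnikov's boundary value problem \cite{Sh} and Borel's method
of Hankel determinants \cite{Bo}. No linearization or normal form is required.

\medskip
\noindent
{\bf Proof:}
Standard facts about hyperbolic orbits and hyperbolic sets may be found in
\cite{KH}. A flow is called $C^r$ if $X$ is $C^r$, in the H\"older sense when
$r$ is not an integer. For a hyperbolic closed orbit $\gamma$ put
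$$\chi(\gamma)=\min_\mu\frac{\bigl|\log|\mu|\bigr|}{\ell(\gamma)},$$
where $\mu$ runs over the eigenvalues of the linearized return map.
Distinct hyperbolic closed orbits $\gamma_1,\ldots,\gamma_m$ form a
{\em transverse cycle} if, for each $i$ modulo $m$, the manifolds
$W^u(\gamma_i)$ and $W^s(\gamma_{i+1})$ meet transversally along some
non-closed orbit. When $m=1$ this is a transverse homoclinic orbit.

The main step is the following, which we prove after deducing the theorem.
Its inequality is automatic when $r=\infty$.

\begin{prop}\label{recurrence}
Let $\gamma_1,\ldots,\gamma_m$ be a transverse cycle of a $C^r$ flow, where
$1<r\le\infty$. Put $L=\sum_i\ell(\gamma_i)$ and assume that
$r\chi(\gamma_i)\ell(\gamma_i)>2L$ for all $i$. Then there are closed orbits
$\delta_n$, defined for large $n$, such that $\ell(\delta_n)-nL$ converges and
the following holds. If $u_n=N(\delta_n)$ is an integer for all large $n$, then
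there are integers $c_0,\ldots,c_e$ with $c_0c_e\ne0$ and
$$c_0u_n+c_1u_{n+1}+\cdots+c_eu_{n+e}=0$$
for all large $n$.
\end{prop}

Suppose that (1) fails. Proposition \ref{recurrence} gives a sequence of primes
$u_n\to\infty$ satisfying such a recurrence for $n\ge n_0$. Choose
$n_1\ge n_0$ so that the prime $p=u_{n_1}$ does not divide $c_0c_e$. Modulo $p$
the recurrence can be solved in both directions, so $(u_n)_{n\ge n_0}$ is
periodic modulo $p$. Hence $p$ divides infinitely many of the primes $u_n$,
which is absurd. This proves (1).

Part (2) follows from (1) and the case $h=0$ of the next result. It is due to
Katok \cite{Ka} for surface diffeomorphisms and to Lian--Young \cite{LY} for
flows.

\medskip\noindent
{\bf Horseshoe Theorem:} {\em If a $C^2$ flow without fixed points on a closed
3-manifold has topological entropy greater than $h\ge0$, then it has a
transitive, locally maximal hyperbolic set of entropy greater than $h$. Every
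closed orbit in this set has a transverse homoclinic orbit.}

\medskip

For (3) we need to know that a flow of small entropy has few well separated
actions. \c{C}ineli, Ginzburg and G\"urel \cite{CGG} obtained related bounds
for Floer barcodes, which also rest on Yomdin's work.

\begin{prop}\label{actions}
Let $\varphi$ be a $C^\infty$ flow of topological entropy $h$ on a closed
manifold, let $\alpha$ be a smooth 1-form with $\iota_Xd\alpha=0$, and let
$\epsilon>0$. For all large $T$, the set
$\{\int_\gamma\alpha : \ell(\gamma)\le T\}$
is covered by at most $e^{(h+\epsilon)T}$ intervals of length $e^{-2T}$.
\end{prop}

In the situation of (3) we have $h=0$, by (2). The logarithms of two distinct
primes below $e^T$ differ by more than $e^{-T}$, so each of these intervals
contains at most one of them. This proves (3), and it remains to establish the
two propositions.

\medskip

We begin with Proposition \ref{recurrence}. The plan is to cut each long
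passage near $\gamma_i$ into two parts, of $j$ and $k$ turns. This exhibits
$u_{j+k}$ as a function of $(j,k)$ which is very close to having finite rank.

Transversality gives $\dim W^u(\gamma_i)\ge\dim W^u(\gamma_{i+1})$ for each
$i$, so these dimensions are all equal. After decreasing $r$ we may assume that
it is finite and not an integer. Put $d=\lfloor r\rfloor\ge1$. By hypothesis
there is $\rho<1$ such that
\begin{equation}\label{rho}
e^{-\chi(\gamma_i)\ell(\gamma_i)}<\rho\ \text{ for all } i,
\qquad e^L\rho^{r/2}<1.
\end{equation}

First consider one of the orbits $\gamma=\gamma_i$. Take a small transversal,
with return map $\Phi$ and return time $\tau$. Choose $C^r$ coordinates $(x,y)$
on it in which the local stable and unstable manifolds are $\{y=0\}$ and
$\{x=0\}$. Then
$$\Phi(x,y)=\bigl(Ax+f(x,y),\,Cy+g(x,y)\bigr),$$
where $f(0,y)=0$, $g(x,0)=0$, and $Df$, $Dg$ vanish at the origin. For suitable
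norms on the two factors, $\|A\|<\rho$ and $\|C^{-1}\|<\rho$. Use the maximum
norm on the product. Let $B$ be a closed ball about the origin on which $f$ and
$g$ have a Lipschitz constant $\kappa$ with $\|A\|+\kappa\le\rho$ and
$\|C^{-1}\|(1+\kappa)\le\rho$.

Fix $(x,y)\in B$ and $j\ge1$. A sequence $z_a=(\xi_a,\eta_a)$, $0\le a\le j$,
in $B$ is an orbit of $\Phi$ with $\xi_0=x$ and $\eta_j=y$ precisely when
$$\xi_0=x,\quad \xi_{a+1}=A\xi_a+f(z_a),\qquad
\eta_j=y,\quad \eta_a=C^{-1}\bigl(\eta_{a+1}-g(z_a)\bigr).$$
The right-hand sides define a $\rho$-contraction of $B^{j+1}$ in the maximum
norm, whose $C^r$ norm is bounded independently of $j$. So there is a unique
such orbit, and each $z_a$ is a function of $(x,y)$ with $C^r$ norm bounded
independently of $a$ and $j$. The equations also give
$|\xi_a|\le\rho^a|x|$ and $|\eta_a|\le\rho^{j-a}|y|$.

Define
$$S(x,y)=\sum_{a\ge0}\bigl(\tau(\Phi^a(x,0))-\ell(\gamma)\bigr)
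+\sum_{a\ge1}\bigl(\tau(\Phi^{-a}(0,y))-\ell(\gamma)\bigr).$$
This function is $C^r$, because the iterates of a $C^r$ contraction converge
exponentially in $C^r$ to its fixed point. Put
$$P_j(x,y)=(\xi_j,\eta_0),\qquad
Q_j(x,y)=\sum_{a=0}^{j-1}\tau(z_a)-j\ell(\gamma)-S(x,y).$$
By induction on $a$, the distance from $z_a$ to $\Phi^a(x,0)$ is
$O(\rho^{j-a})$. By downward induction, the distance from $z_a$ to
$\Phi^{a-j}(0,y)$ is $O(\rho^a)$. We use the first bound for $a\le j/2$ and the
second for $a>j/2$ to estimate $Q_j$. Altogether,
\begin{equation}\label{bounds}
\begin{aligned}
\|P_j\|_{C^0}&=O(\rho^j), &\qquad \|P_j\|_{C^r}&=O(1),\\
\|Q_j\|_{C^0}&=O(\rho^{j/2}), &\qquad \|Q_j\|_{C^r}&=O(j).
\end{aligned}
\end{equation}
Since $d<r$, the interpolation inequality
$\|\cdot\|_{C^d}\le{\rm const}\,\|\cdot\|_{C^0}^{1-d/r}\|\cdot\|_{C^r}^{d/r}$
gives $\sigma<1$ such that
\begin{equation}\label{jets}
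\|P_j\|_{C^d}+\|Q_j\|_{C^d}=O(\sigma^j).
\end{equation}

Now restore the index $i$. Take the balls $B_i$ so small that some point $o$ of
a connecting orbit lies outside the tubes swept out by the $B_i$ up to their
first return. In the interior of $B_i$ choose a point $(x_i^*,0)$ of the
incoming connecting orbit and a point $(0,y_i^*)$ of the outgoing one. The flow
defines a $C^r$ diffeomorphism $G_i$ from a neighborhood of $(0,y_i^*)$ to a
neighborhood of $(x_{i+1}^*,0)$, with a $C^r$ time of flight $t_i$.

We seek a closed orbit which, for each $i$, enters $B_i$ at $(x_i,y_i)$, is at
$(x_i',y_i')$ after $j$ returns, and leaves from $(x_i'',y_i'')$ after $k$ more.
Write $w$ for the list of all these points. The conditions on $w$ are
\begin{equation}\label{system}
\begin{gathered}
(x_i',y_i)=P_{i,j}(x_i,y_i'),\qquad (x_i'',y_i')=P_{i,k}(x_i',y_i''),\\
(x_{i+1},y_{i+1})=G_i(x_i'',y_i'').
\end{gathered}
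\end{equation}
With $n=j+k$, the orbit closes up after time
\begin{equation}\label{period}
nL+V(w)+\sum_i\bigl(Q_{i,j}(x_i,y_i')+Q_{i,k}(x_i',y_i'')\bigr),
\end{equation}
where $V(w)=\sum_i\bigl(S_i(x_i,y_i')+S_i(x_i',y_i'')+t_i(x_i'',y_i'')\bigr)$
does not depend on $j$ or $k$.

If the maps $P$ are replaced by zero, then (\ref{system}) has the solution
$w^*$ made up of the points $(x_i^*,0)$, $(0,0)$ and $(0,y_i^*)$. This solution
is nondegenerate. Indeed, a vector in the kernel of the linearized system has
$\dot x_i'=\dot x_i''=0$, $\dot y_i=\dot y_i'=0$ and
$DG_i(0,\dot y_i'')=(\dot x_{i+1},0)$, so it vanishes by transversality.

Put $\nu=\min(j,k)$. By (\ref{jets}) and the inverse function theorem, for
large $\nu$ the system (\ref{system}) has exactly one solution $w$ in a fixed
small neighborhood of $w^*$. By (\ref{bounds}),
\begin{equation}\label{close}
|w-w^*|=O(\rho^\nu).
\end{equation}
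Moving the intermediate points along the resulting orbit gives a solution near
$w^*$ for any other decomposition of $n$ into two large parts. So by uniqueness
the orbit depends only on $n$, and we call it $\delta_n$. During the time
(\ref{period}) it crosses a small transversal at $o$ exactly once, so
(\ref{period}) is its least period. In particular
$\ell(\delta_n)-nL\to V(w^*)$.

Next replace every function in (\ref{system}) and (\ref{period}) by its Taylor
polynomial of degree $d$ at $w^*$. Let $J_j$ be the vector of Taylor
coefficients of the $P_{i,j}$ and $Q_{i,j}$ at the points $(x_i^*,0)$. Let
$J_k'$ be the corresponding vector for the $P_{i,k}$ and $Q_{i,k}$ at the
points $(0,y_i^*)$. These vectors have a fixed finite dimension, and
(\ref{jets}) gives $|J_j|+|J_k'|=O(\sigma^\nu)$.

The truncated system is a fixed polynomial system in $(w,J_j,J_k')$ which is
nondegenerate in $w$ at $(w^*,0,0)$. Its solution $\widetilde w$ near $w^*$ is
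therefore an analytic function of $(J_j,J_k')$. By (\ref{bounds}) and
(\ref{close}), the true solution $w$ satisfies the truncated system up to an
error $O(\rho^{r\nu})$. Hence $|w-\widetilde w|=O(\rho^{r\nu})$. For the same
reason, truncation changes the value of (\ref{period}) at $w$ by
$O(n\rho^{r\nu})$. It follows that there is a function $F$, analytic near the
origin and independent of $j$ and $k$, such that
\begin{equation}\label{rank}
u_{j+k}=e^{(j+k)L}\bigl(F(J_j,J_k')+O(n\rho^{rn/2})\bigr)
\end{equation}
whenever $|j-k|$ stays bounded.

Since the arguments of $F$ are $O(\sigma^\nu)$, formula (\ref{rank}) remains
true when $F$ is replaced by its Taylor polynomial of a sufficiently large
fixed degree. We may thus assume that
$$F(J,J')=\sum_{b=1}^R F_b(J)\,F_b'(J')$$
for some polynomials $F_b$ and $F_b'$.

Fix $K>R$, and consider the Hankel determinant
$$H_n=\det\,(u_{n+a+b})_{0\le a,b<K}.$$
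Apply (\ref{rank}) with $j=\lfloor n/2\rfloor+a$ and $k=\lceil n/2\rceil+b$.
Divide each row by $e^{jL}$ and each column by $e^{kL}$. The resulting matrix
is the sum of a bounded matrix of rank at most $R$ and a matrix with entries
$O(n\rho^{rn/2})$. Expanding the determinant by columns gives
$$H_n=O\Bigl(e^{nKL}\bigl(n\rho^{rn/2}\bigr)^{K-R}\Bigr).$$
By (\ref{rho}), we can choose $K$ so that $e^{KL}\rho^{r(K-R)/2}<1$, and then
$H_n\to0$.

If the $u_n$ are integers, it follows that $H_n=0$ for all large $n$. By the
classical Hankel criterion \cite[Chapter V, \S5]{Ko}, a sequence of rational
numbers whose Hankel determinants $H_n$ of one fixed size vanish for all large
$n$ eventually satisfies a linear recurrence with rational coefficients.
Clearing denominators and discarding vanishing coefficients at either end
proves Proposition \ref{recurrence}.

\medskip

To prove Proposition \ref{actions} we use the following result (see Yomdin
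\cite{Yo}, Gromov \cite{Gr} and Buzzi \cite{Bu}).

\medskip\noindent
{\bf Reparametrization Theorem:} {\em Let $f$ be a $C^\infty$ diffeomorphism,
of topological entropy $h$, of a closed $m$-manifold $M\subset{\mathbb R}^D$.
Let $\epsilon>0$ and let $r$ be a sufficiently large integer. Then for each
$n\ge0$ the manifold $M$ is covered by the images of $O(e^{(h+\epsilon)n})$
maps $\psi:[0,1]^m\to M$ such that the $C^r$ norms of $\psi$ and
$f^n\circ\psi$ are bounded independently of $n$ and $\psi$.}

\medskip

We combine it with the method of Yomdin's quantitative Sard theorem \cite{YC}.
Take $f=\varphi_1$ and a large $r>2/\epsilon$. Extend $\alpha$ to a compactly
supported smooth form on ${\mathbb R}^D$. Fix an integer $0\le n\le T$ and one
of the maps $\psi$. For $(v,t)\in[0,1]^m\times[0,1]$ put
$$\Delta(v,t)=\varphi_{n+t}(\psi(v))-\psi(v)\in{\mathbb R}^D.$$
The map $\Delta$ has uniformly bounded $C^r$ norm. Let $I(v,t)$ be the integral
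of $\alpha$ around the loop which follows the orbit of $\psi(v)$ for time $n+t$
and returns along a straight segment.

By Stokes' theorem, the derivative of $I$ in a given direction is the integral
around the loop of $d\alpha$, evaluated on the variation field and the tangent
vector. Along the orbit the variation field is tangent to $M$, so the integrand
vanishes because $\iota_Xd\alpha=0$. The straight segment has length
$|\Delta|$, and the variation field on it is uniformly bounded. Therefore
\begin{equation}\label{variation}
|dI|=O(|\Delta|).
\end{equation}

Divide $[0,1]^{m+1}$ into cubes of side $\lambda=1/\lceil e^{\epsilon T}\rceil$.
On each cube there is a polynomial map $\Pi$ of degree less than $r$ with
$|\Delta-\Pi|\le K\lambda^r$, for a uniform constant $K$. Let $Z$ be the subset
of the cube on which $|\Pi|\le K\lambda^r$. Then $Z$ contains all zeros of
$\Delta$ in the cube, and $|dI|=O(\lambda^r)$ on $Z$ by (\ref{variation}).

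A subset of the unit cube defined by a bounded number of polynomial
inequalities of bounded degree has a bounded number of components. Moreover,
any two points of a component are joined within it by a path of bounded length
\cite[Chapter 4]{YC}. So $I(Z)$ is covered by a bounded number of intervals of
length $O(\lambda^r)$, which is less than $e^{-2T}$ when $T$ is large.

Every closed orbit $\gamma$ with $\ell(\gamma)\le T$ gives a zero of $\Delta$,
for some $n\le T$ and some $\psi$, at which $I=\int_\gamma\alpha$. The total
number of intervals used is
$$O\bigl(e^{(h+\epsilon)T}\lambda^{-(m+1)}\bigr)
=O\bigl(e^{(h+(m+2)\epsilon)T}\bigr).$$
As $\epsilon$ is arbitrary, Proposition \ref{actions} follows, and with it
Theorem \ref{main}.

\bigskip

Cycles of length two extend the obstruction to other zeta functions of
arithmetic.

\begin{prop}\label{powers}
If all norms of a $C^\infty$ flow are prime powers, and $\gamma_1,\gamma_2$
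form a transverse cycle, then $N(\gamma_1)$ and $N(\gamma_2)$ are powers of the
same prime.
\end{prop}

To see this, take the sequence $u_n$ of Proposition \ref{recurrence}, in the
range where the recurrence holds. We claim that, for some prime $p$ and some
$t\ge1$, both $u_n$ and $u_{n+t}$ are powers of $p$ for infinitely many $n$. If
some $u_n$ is a power of a prime not dividing $c_0c_e$, the claim follows from
periodicity modulo that prime. Otherwise only finitely many primes occur, and
it follows from the pigeonhole principle. Now
$u_{n+t}/u_n\to(N(\gamma_1)N(\gamma_2))^t$, so this integer is a power of $p$,
as required.

An Axiom A flow has finitely many basic sets, and any two closed orbits in one
basic set form a transverse cycle. So if the flow is $C^\infty$ and its norms
are prime powers, only finitely many primes are involved. In particular its
Ruelle zeta function is never the Dedekind zeta function of a number field.

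\medskip

Some smoothness is necessary in Theorem \ref{main}, as the following examples
show.

\begin{prop}\label{example}
Let $r>1$ and $\chi>0$ satisfy $r\chi<19/20$. Then there is a $C^r$ flow without
fixed points on a closed 3-manifold, all of whose norms are prime, in which a
hyperbolic closed orbit $\gamma$ with $\chi(\gamma)=\chi$ has a transverse
homoclinic orbit. If the gap following a prime $p$ is $O(p^\epsilon)$ for every
$\epsilon>0$, then $19/20$ may be replaced by $2$.
\end{prop}

Let $\theta<1$ be such that the gap following $p$ is $O(p^\theta)$. Baker,
Harman and Pintz \cite{BHP} showed that one may take $\theta=21/40$. We
construct the flow whenever $r\chi<2(1-\theta)$.

Fix a large prime $q$ and put $\mu=q^\chi$. Let $f$ be Smale's horseshoe
diffeomorphism of $S^2$. Its nonwandering set consists of a fixed sink, a fixed
source and a Cantor set $\Lambda\cong\{0,1\}^{\mathbb Z}$, near which we take
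$f$ to be affine with eigenvalues of modulus $\mu^{\pm1}$. For a word $w$ of
length $n$, let $[w]\subset\Lambda$ be the set of sequences in which $w$ occurs
starting at position $-\lfloor n/2\rfloor$. For fixed $n$ these sets are at
mutual distance at least a constant times $\mu^{-n/2}$. So there are smooth
functions $\beta_w\ge0$ with disjoint supports and $C^r$ norm $O(\mu^{rn/2})$,
such that $\beta_w$ is $1$ on $[w]$ and $0$ on the rest of the nonwandering set.

Represent each orbit of least period $n$ in $\Lambda$ by its lexicographically
least word $w$ of length $n$. No nonempty proper prefix of such a word is also
a suffix \cite[Chapter 5]{Lo}. Hence $[w]$ contains exactly one point of this
orbit, and no point of any other orbit of period at most $n$.

Start with the constant function $\tau_1=\log q$. For $n\ge2$ let
$\tau_n=\tau_{n-1}+\sum_w\epsilon_w\beta_w$, summed over the representatives of
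length $n$. Here $\epsilon_w\ge0$ is the least number for which the sum of
$\tau_n$ over the orbit of $w$ is the logarithm of a prime. This step leaves
the sums over shorter orbits unchanged. Since $\tau_{n-1}\ge\log q$, we have
$\epsilon_w=O(q^{-(1-\theta)n})$, and so
$$\|\tau_n-\tau_{n-1}\|_{C^r}=O\bigl(q^{(r\chi/2-1+\theta)n}\bigr).$$
Thus $\tau_n$ converges in $C^r$ to a positive function $\tau$. The suspension
of $f$ with return time $\tau$ is a $C^r$ flow whose norms are all prime. A
fixed point of $f$ in $\Lambda$ gives a closed orbit $\gamma$ with a transverse
homoclinic orbit and $\chi(\gamma)=\log\mu/\log q=\chi$. This proves
Proposition \ref{example}.

\medskip

In the other direction, the case $m=1$ of Proposition \ref{recurrence} needs
only $r\chi(\gamma)>2$, so the proof of Theorem \ref{main}(1) applies to any
such orbit $\gamma$. Suppose that a three-dimensional flow as in the Horseshoe
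Theorem has entropy greater than $2/r$. Then it has a transitive, locally
maximal hyperbolic set carrying an ergodic measure of entropy greater than
$2/r$. By Ruelle's inequality for the flow and its inverse, both nonzero
Lyapunov exponents of this measure exceed $2/r$ in absolute value. They are
integrals of continuous functions, because the stable and unstable bundles are
lines. Measures on closed orbits are dense among the invariant measures of such
a set \cite{Sg}, so some closed orbit in it has $\chi(\gamma)>2/r$.

We obtain the following form of the theorem for flows of finite smoothness. By
Proposition \ref{example}, the constant $2$ in its first part cannot be lowered
below $19/20$, and it is optimal if Cram\'er's conjecture on prime gaps holds.
The Riemann dynamics is supposed to have $\chi(\gamma)=1$ on every closed orbit
\cite{BK}, so a transverse homoclinic orbit is already excluded there when
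$r>2$.

\begin{theorem}\label{sharp}
Let $\varphi$ be a $C^r$ flow on a manifold $M$, with $r>1$, and assume that
$N(\gamma)$ is prime for all but finitely many closed orbits $\gamma$.
\begin{enumerate}
\item Every hyperbolic closed orbit $\gamma$ with a transverse homoclinic orbit
satisfies $\chi(\gamma)\le2/r$.
\item If $r\ge2$, $M$ is a closed 3-manifold and $X$ has no zeros, then the
topological entropy of $\varphi$ is at most $2/r$.
\end{enumerate}
\end{theorem}

\end{document}
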